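\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newcommand{\ms}{\medskip}
\newcommand{\noi}{\noindent}
\newcommand{\q}{{\cal Q}}
\newcommand{\h}{{\mathcal H}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Lie}{{\mathcal L}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fv}{{\mathfrak v}}
\newcommand{\fsp}{{\mathfrak{sp}}}
\newcommand{\bc}{{\bf C}}
\newcommand{\br}{{\bf R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
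\newcommand{\ad}{\operatorname{ad}}
\def\endproof{\hfill $\Box$}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{On quantizing algebraic basic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a criterion for the Groenewold--Van Hove obstruction on a coadjoint orbit of an arbitrary real linear algebraic group. If the Poisson algebra of polynomials on the orbit has an injective quantization in which the basic algebra acts irreducibly, or just with finite length, then the isotropy representation has an open orbit. Conversely, when the isotropy representation has an open orbit, every Kostant--Souriau prequantization is already such a quantization.
\end{abstract}


\section{Introduction}

A basic algebra $\fb$ on a symplectic manifold $M$ plays the part that positions and momenta play on $\br^{2n}$. The Groenewold--Van Hove problem asks whether the Poisson algebra $P(\fb)$ of polynomials in these observables, or all of $C^\infty(M)$, can be represented by operators so that brackets become commutators and $\fb$ acts irreducibly. (Definitions are in \S2.)

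The known answers treat one class of algebras at a time. The answer is negative for $\br^{2n}$ \cite{Gr,VH}, for compact $M$ \cite{GGG}, and for nilpotent $\fb$ \cite{GG}. It is negative for non-nilpotent orbits of semisimple algebras, if all the operators are required to be polynomials in those representing $\fb$ \cite{Go3}. It is positive for the affine algebra on $T^*\br_+$ \cite{GG} and for nilpotent orbits of semisimple algebras \cite{Go2}, but the quantizations found there have very large kernels. The search for a general criterion is the theme of Gotay's survey \cite{Go1}. Gotay and Grabowski \cite{GG} suggested that one might be found in the way brackets affect degrees.

For injective quantizations we show that the deciding datum is the isotropy representation. Call $\fb$ \emph{algebraic} if it is the Lie algebra of a real linear algebraic group. Nilpotent and semisimple algebras are algebraic, and so are the affine, Euclidean, Galilei and Poincar\'e algebras. Say that $M$ has \emph{prehomogeneous isotropy} if the stabilizer of a point $m$ has an open orbit in $T_mM$. Say that a quantization has \emph{finite length} if $\fb$ acts by a finite sum of irreducible representations. Our main result, proved in \S5, is:

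\begin{thm}\label{thm:main}
Let $\fb$ be an algebraic basic algebra on a connected symplectic manifold $M$.
\begin{enumerate}
\item[\rm(i)] If $(P(\fb),\fb)$ has an injective quantization of finite length, then $M$ has prehomogeneous isotropy.
\item[\rm(ii)] If $M$ has prehomogeneous isotropy, then every Kostant--Souriau prequantization of $M$ is, on a suitable domain, an injective quantization of $(P(\fb),\fb)$ of finite length.
\end{enumerate}
In particular, a prequantizable $M$ has such a quantization if and only if its isotropy is prehomogeneous.
\end{thm}

Part (i) covers irreducible quantizations, and assumes nothing about the form of the operators or about which representation of $\fb$ is used. So on a prequantizable orbit no method can succeed unless prequantization succeeds already. Injectivity is automatic in two important cases:

\begin{cor}\label{cor:full}
Let $\fb$ be algebraic, and suppose the isotropy is not prehomogeneous. Then $(C^\infty(M),\fb)$ has no quantization of finite length. Neither has $(P(\fb),\fb)$, if the complexified orbit is closed in $\fb_\bc^*$.
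\end{cor}

The proof rests on a locality theorem (\S3), which turns any quantization into a representation of jets of Hamiltonians at a single point of phase space. It also uses a result on open orbits and induced representations (\S4). In \S6 we exhibit a basic algebra which meets the criterion.

Several ideas are borrowed. Proposition~\ref{prop:schur} strengthens the form of Schur's lemma in \cite[Prop.~3]{GG}. For the Witt algebra, Vandermonde factors are used as in \S3 by Feigin, Kanel-Belov and Khoroshkin \cite{FKK} and by Petukhov \cite{Pe}. The module $\V$ of \S3 is a several-point version of the $A$-cover of Billig and Futorny \cite{BF}; for the passage to jets compare \cite{BI}. The induction in \S4 follows the pattern of Mackey \cite{Ma} and Duflo \cite{Du}.


\section{Background}

Let $\dim M=2n>0$. As in \cite{GG}, a finite-dimensional Lie subalgebra $\fb\subset C^\infty(M)$ is \emph{basic} if its Hamiltonian vector fields are complete and span each tangent space, its elements separate points, and no proper subalgebra has these properties. Our proofs never use the last condition. The manifold $M$ is then the coadjoint orbit of some $\xi\in\fb^*$ \cite{Go1}.

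Let $\mathcal O$ be a Lie algebra of functions containing $1$ and $\fb$. A \emph{quantization} of $(\mathcal O,\fb)$ assigns linearly to $f\in\mathcal O$ a symmetric operator $\q(f)$ on a common invariant dense domain $D$ in a separable Hilbert space $\h$, subject to the following axioms of \cite{GG}:
\begin{enumerate}
\item[(Q1)] $\q(\{f,g\})=\frac i\hbar[\q(f),\q(g)]$;
\item[(Q2)] $\q(1)=I$;
\item[(Q3)] $\q(f)$ is essentially self-adjoint whenever the flow of $f$ is complete;
\item[(Q4)] only scalar bounded operators commute strongly with $\q(\fb)$;
\item[(Q5)] the vectors of $D$ which are analytic for each member of some set of Lie generators of $\q(\fb)$ are dense;
\item[(Q6)] $\q$ is injective on $\fb$.
\end{enumerate}
For a quantization \emph{of finite length} we weaken (Q4) to
\begin{enumerate}
\item[(Q4$'$)] the bounded operators which commute strongly with $\q(\fb)$ form a finite-dimensional algebra $\mathcal C$.
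\end{enumerate}
By (Q5), $\q|\fb$ integrates to a unitary representation $\pi$ of the simply connected group of $\fb$ \cite[Cor.~1]{FS}. Then (Q4$'$) says that $\pi$ is a finite sum of irreducibles.

From now on $\fb$ is algebraic. Let $G$ be a connected complex algebraic group with Lie algebra $\fb_\bc$, obtained by complexification. Let $H$ be the stabilizer of $\xi$, and $X=G/H\subset\fb_\bc^*$. The algebra $P=P(\fb)_\bc$ is the coordinate ring of the closure $\overline X$. Put $K=\bc(X)$, and let $J\subset P$ be the Poisson ideal of $\overline X\setminus X$. The isotropy is prehomogeneous exactly when $H$ has an open orbit in $T=T_\xi X$. We often use Rosenlicht's theorem: an algebraic group with no open orbit in an irreducible variety has a nonconstant rational invariant on it.

Fix a quantization of $(P(\fb),\fb)$ of finite length, and extend $\tau=\frac i\hbar\q$ to a Lie homomorphism on $P$. The algebra $A$ generated by $\tau(P)$ has an involution $*$, given by formal adjoints, and $a^*a=0$ implies $a=0$. The derivations $\delta_b=\ad\tau(b)$, $b\in\fb$, commute with $*$ and act locally finitely on $A$.

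If $v\in D$ is analytic for $\tau(b)$, then so is $av$ for each $a\in A$. Indeed,
\[
\|\tau(b)^jav\|^2\le\sum_l\binom{2j}{l}\|\tau(b)^{2j-l}v\|\,\|(\delta_b^la)^*av\|\le C^{j+1}(2j)!.
\]
So we may replace $D$ by the set of vectors described in (Q5). Analytic continuation along the one-parameter groups of the generators then shows:
\begin{equation}\label{eq:closure}
\mbox{\emph{the closure of a $\fb$-stable subspace of $D^m$ is $\pi$-invariant.}}
\end{equation}
By (Q4$'$), the closed invariant subspaces satisfy both chain conditions.

We need a version of Schur's lemma for fractions of operators. Let $\Lambda$ be an algebra on which $\fb$ acts by derivations. A \emph{$(\Lambda,\fb)$-module} is a right $\Lambda$-module $W$ with an action of $\fb$ obeying the Leibniz rule. Call it \emph{admissible} if it has finite length $\ell(W)$ over $\Lambda$ and is generated over $\Lambda$ by $\fb$-finite vectors.

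\begin{prop}\label{prop:schur}
Let $B\subset A$ be a $\fb$-stable unital $*$-subalgebra of finite Gelfand--Kirillov dimension, with the ascending chain condition on left annihilators. Then:
\begin{enumerate}
\item[\rm(i)] $B$ has a semisimple Artinian two-sided ring of fractions $\Lambda$.
\item[\rm(ii)] The algebra of invariants $\Lambda^\fb$ is finite-dimensional.
\item[\rm(iii)] Subquotients of admissible modules are admissible, and for admissible $W,W'$ we have $\dim\Hom_{\Lambda,\fb}(W,W')\le\ell(W)\ell(W')$.
\end{enumerate}
\end{prop}

\noi\emph{Proof.} (i) We give the argument, which goes back to Irving and Small \cite{IS}. Positivity makes $B$ semiprime, and the involution gives both chain conditions on right annihilators. By Goldie's theorem it is enough to exclude an infinite direct sum $I_1\oplus I_2\oplus\cdots$ of nonzero right ideals.

After discarding finitely many terms, all tails of this sum have the same right annihilator $Z$. It is a two-sided ideal which meets the sum in $0$. Choose elements in successively later summands so as to shrink their joint right annihilator. By the descending chain condition we reach $u\in I_1\oplus\cdots\oplus I_j$ with right annihilator $Z$. Likewise we find $v\in I_{j+1}\oplus\cdots$ with right annihilator $Z$. Now $uy+vy'\in Z$ forces $y,y'\in Z$. Hence the $2^m$ words of length $m$ in $u,v$ are linearly independent, which contradicts polynomial growth.

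(ii) Consider the $\fb$-stable right ideals $\fr\subset B$ which contain a regular element. They are closed under finite intersection, so among the invariant subspaces $\overline{\fr D}$ there is a smallest, $\h_0=\overline{\fr_0D}$. For $z\in\Lambda^\fb$, the right ideal $\fr=\{a\in\fr_0\mid za,z^*a\in\fr_0\}$ is of this kind. Let $\Gamma\subset\h_0\oplus\h_0$ be the closed span of the pairs $(av,(za)v)$, with $a\in\fr$ and $v\in D$. Since
\[
\langle (za)v,a'v'\rangle=\langle av,(z^*a')v'\rangle\qquad(a,a'\in\fr),
\]
$\Gamma$ is the graph of a closed, densely defined operator $\hat z$ in $\h_0$. By (\ref{eq:closure}), $\Gamma$ is invariant, so by (Q4$'$) the operator $\hat z$ is bounded and belongs to $\mathcal C$. The map $z\mapsto\hat z$ is linear. It is injective, because $\hat z=0$ gives $z\fr=0$.

(iii) A submodule of an admissible module is generated by $\fb$-finite vectors, as one sees by clearing denominators. This gives the first claim.

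In $\Lambda$ too, $x^*x=0$ implies $x=0$. So a $\fb$-stable right ideal $\fr$ of $\Lambda$ has the $\fb$-stable complement $\{x\mid\fr^*x=0\}$. Thus $\Lambda$ is a semisimple $(\Lambda,\fb)$-module, with finite-dimensional endomorphism algebra $\Lambda^\fb$. It follows that $W^\fb=\Hom_{\Lambda,\fb}(\Lambda,W)$ is finite-dimensional for every $W$ of finite length. A simple admissible $W$ is generated by a finite-dimensional $\fb$-module $F$, so its endomorphism algebra embeds in $(F^*\otimes W)^\fb$. Being a finite-dimensional division algebra, it equals $\bc$. The inequality follows by induction on the lengths.
\endproof


\section{A Locality Theorem}

We shall see that a product of sufficiently many quantized observables is concentrated where two of their arguments coincide, or where one lies on the boundary of $X$. Unmarked tensor products are over $\bc$.

Let $\Omega$ be the module of K\"ahler differentials of $P$. Let $\Lie_f$ be the Lie derivative along $X_f=\{f,\cdot\}$, acting diagonally on tensor products. The Koszul--Brylinski boundary $\partial\colon\Omega\to P$, given by $\partial(h\,df)=\{h,f\}$, intertwines $\Lie_f$ and $X_f$. Put $R_r=P^{\otimes r}$ and $\Omega_r=\Omega^{\otimes r}$, and define
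\[
\Phi(\alpha_1\otimes\cdots\otimes\alpha_r)=\tau(\partial\alpha_1)\cdots\tau(\partial\alpha_r),\qquad
\fa_r=\{h\in R_r\mid\Phi(h\Omega_r)=0\}.
\]
We have $[\tau(f),\Phi(\omega)]=\Phi(\Lie_f\omega)$, so the ideal $\fa_r$ is stable under every $X_f$. If $\q$ is injective then $\fa_1=0$, since $\{hP,P\}\ne0$ for $h\ne0$.

Let $K_r$ be the fraction field of $R_r$. The inclusions of the factors define distinct $K_r$-points $x_1,\dots,x_r$ of $X$, with maximal ideals $\fm_i\subset K_r\otimes P$.

\begin{prop}\label{prop:local}
There is a $k$ with $\fa_k\ne0$. Moreover, a nonzero $\fa_k$ has no zero at a $k$-tuple of distinct points of $X$.
\end{prop}

\noi\emph{Proof.} For a Lie subalgebra $\fk\subset P$ containing the constants, let $U'(\fk)$ be its enveloping algebra with the function $1$ set equal to $i/\hbar$. We first show that $U'(P)\to A$ is not injective. Otherwise Proposition~\ref{prop:schur} would apply to the Noetherian domain $U'(\fk)$, for any finite-dimensional $\fk$ stable under $\fb$ and complex conjugation. Its skew field of fractions would then have only scalar invariants.

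Take an ideal $\mathfrak i$ of $\fb+\br$ which is minimal among those properly containing $\br$. There are three possibilities.
\begin{itemize}
\item If $\mathfrak i/\br$ is simple, take $\fk=\mathfrak i_\bc$. The Casimir element is an invariant.
\item If $\mathfrak i$ is a Heisenberg algebra, let $\fk$ consist of the polynomials of degree at most two in $\mathfrak i$. Then $\fb$ acts on $\fk$ by inner derivations. As $U'(\fk)$ is the tensor product of a Weyl algebra with $U(\fsp)$, it has a nonscalar central element.
\item If $\mathfrak i$ is commutative, let $\fk$ consist of the polynomials of degree at most $d$ in $\mathfrak i$. For large $d$, $U'(\fk)$ is a polynomial ring in more than $\dim G$ variables, and Rosenlicht's theorem provides an invariant.
\end{itemize}
Each case is a contradiction.

So there is a relation among the $\tau(f)$, of some degree $k\ge1$, whose leading term is a symmetric tensor $u\in P^{\otimes k}$ with nonzero image in $(P/\bc)^{\otimes k}$. The form $\theta=d^{\otimes k}u$ is nonzero at the generic point of $X^k$. Choose a nonconstant $t\in P$. Write $t_i$ for $t$ in the $i$th factor, and put $\Delta=\prod_{i<j}(t_i-t_j)$. For
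\[
w=\sum a_1\otimes\cdots\otimes a_k\in\Delta^NR_k,
\]
with $N$ large, apply $\sum\ad\tau(a_1)\cdots\ad\tau(a_k)$ to the relation and expand by the Leibniz rule.

A term in which $a_i$ and $a_j$ enter the same factor is obtained by differentiating $w$ a bounded number of times and then restricting to $x_i=x_j$. Such a term vanishes. Hence only the leading part of the relation contributes, with one $a_i$ in each factor. For the same reason these factors may be reordered at will. We obtain $k!\,\Phi(w\theta)=0$.

Therefore $\mathcal K=\{\omega\in\Omega_k\mid\Phi(R_k\omega)=0\}$ spans a nonzero subspace of
\[
K_k\otimes_{R_k}\Omega_k=T^*_{x_1}\otimes_{K_k}\cdots\otimes_{K_k}T^*_{x_k}.
\]
This subspace is stable under the operators $\sum g_j\Lie_{f_j}$ with $g_j\in K_k$. We may choose $\sum g_j\otimes f_j$ to have zero $1$-jets and arbitrary Hessians at the points $x_i$. So the subspace is stable under $\bigoplus_i\fsp(T_{x_i})$, which acts irreducibly. Hence the finitely generated module $\Omega_k/\mathcal K$ is torsion, and $\fa_k\ne0$.

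Finally, at a tuple of distinct points of $X$ the fields $X_f$ span the tangent space. If $\fa_k$ vanished there, a suitable $X_f$ would lower the least order of vanishing of its nonzero elements. This is impossible.
\endproof

\ms

Suppose now that $\fa_1=0$, and fix $r\ge1$ with $\fa_r=0$ and $\fa_{r+1}\neq0$.

\begin{lem}\label{lem:faithful}
After restricting $\q$ to a suitable $A$-stable subspace of $D$, we still have $\fa_r=0$ and $\fa_{r+1}\neq0$, and in addition the following holds. If $a\in A$ and $\Phi(h\Omega_r)a=0$ for some nonzero $h\in R_r$, then $a=0$.
\end{lem}

\noi\emph{Proof.} Among the $A$-stable subspaces on which $\fa_r=0$, take one with minimal closure. Rename it $D$, and replace $A$ by its image. Let $\ft$ be the set of elements $a$ as in the statement. It is a right ideal. It is stable under $\ad\tau(P)$ (replace $h$ by $h^2$), so it is two-sided.

By the chain condition, $\overline{\ft D}=\overline{FD}$ for a finite-dimensional $\fb$-stable $F\subset\ft$. Choose $h\ne0$ with $\Phi(h\Omega_r)F=0$. The $A$-stable subspace $D'=D\cap(\ft D)^\perp$ contains $\Phi(h\Omega_r)^*D$. If $\Phi(h'\Omega_r)$ kills $D'$, then $\Phi(\omega)\Phi(\omega)^*=0$ for all $\omega\in hh'\Omega_r$. This gives $hh'\in\fa_r$, so $h'=0$. By minimality $D'$ is dense in $D$, whence $\ft=0$.
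\endproof

\ms

Let $\fm$ be the kernel of the multiplication map $K\otimes P\to K$. For $N\ge3$, the space
\[
\fe=(K\otimes P)/\fm^N
\]
of jets of Hamiltonians at the generic point of $X$ is a Lie algebroid over $K$. A representation of $\fe$ is a $K$-vector space $W$ with a $K$-linear map $\rho\colon\fe\to\End_\bc W$ such that
\[
[\rho(f),\rho(f')]=\rho(\{f,f'\}),\qquad[\rho(f),g]=\{f,g\}\qquad(f,f'\in P,\ g\in K).
\]
A \emph{jet module} is an admissible $(\Lambda,\fb)$-module which carries a representation of $\fe$, the actions of $K$ and $\fe$ being $\Lambda$-linear and $\fb$-equivariant.

\begin{thm}\label{thm:jet}
Suppose $\fa_1=0$, and restrict $\q$ as in Lemma~\ref{lem:faithful}. Then there are an integer $N$ and an algebra $B$ as in Proposition~\ref{prop:schur} for which a nonzero jet module exists.
\end{thm}

\noi\emph{Proof.} Write $R=R_r$ and $\fM=\fm_1\cdots\fm_r$. By Proposition~\ref{prop:local} and the Nullstellensatz, the ideal generated by $\fa_{r+1}$ in $K_r\otimes P$ contains $J^N\fM^N$ for some $N\ge3$. The space $P'=\partial(J^N\Omega)$ is a Lie ideal of $P$, stable under conjugation. Let $B$ be the unital algebra generated by $\tau(P')$.

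\ms\noi\emph{Step 1: The module.} In $\Omega_r\otimes B$ consider the $R$-submodule of those $\sum\omega_i\otimes a_i$ for which $\sum\Phi(h\omega_i)a_i=0$ for all $h\in R$. Let $\V$ be the quotient, tensored over $R$ with $K_r$. Write $[\omega,a]$ for the class of $\omega\otimes a$. The algebra $B$ acts on the right, and by Lemma~\ref{lem:faithful},
\begin{equation}\label{eq:faith}
[\omega,a]=0\mbox{ for all }\omega\quad\Longrightarrow\quad a=0.
\end{equation}
For $f\in P'$, $b\in\fb$ and $g\in K_r$ put
\begin{align*}
\rho(f)\big(g[\omega,a]\big)&=(X_fg)[\omega,a]+g[\Lie_f\omega,a]+g[\omega,\tau(f)a],\\
\delta_b\big(g[\omega,a]\big)&=(X_bg)[\omega,a]+g[\Lie_b\omega,a]+g[\omega,\delta_ba].
\end{align*}
These actions are well defined, because $[\tau(f),\Phi(\omega)]=\Phi(\Lie_f\omega)$. The action $\rho$ commutes with $B$ and is $\fb$-equivariant. We extend it $K_r$-linearly to $K_r\otimes P'$.

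\ms\noi\emph{Step 2: Only finite jets matter.} We claim that
\begin{equation}\label{eq:loc}
\sum g_j[\omega,\tau(f_j)a]=0\quad\mbox{if}\quad e=\sum g_j\otimes f_j\in(K_r\otimes P')\cap\fM^N.
\end{equation}
By the choice of $N$, this holds when $e=\partial\alpha$ with $\alpha\in J^N\fM^N(K_r\otimes\Omega)$. In general, write $e=\partial\alpha$ with $\alpha\in K_r\otimes J^N\Omega$.

In formal Darboux coordinates at $x_i$, the complex $\Omega^2\xrightarrow{\partial}\Omega\xrightarrow{\partial}P\to0$ becomes the last part of the de Rham complex \cite{Br}. So it is exact, in each degree. Since $J$ and $\fM$ are comaximal, there is a $\beta\in K_r\otimes J^N\Omega^2$ such that $\alpha-\partial\beta$ vanishes to order $N$ at every $x_i$. As $J$ is a Poisson ideal, $\alpha-\partial\beta$ lies in $J^N\fM^N(K_r\otimes\Omega)$. It has the same boundary as $\alpha$, which proves (\ref{eq:loc}). Exactness also shows that $K_r\otimes P'$ maps onto
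\[
\mathfrak E=(K_r\otimes P)/\fM^N=\bigoplus_i(K_r\otimes P)/\fm_i^N.
\]

The first two terms in the formula for $\rho(e)$ depend only on the $2$-jets of $e$ at the $x_i$. So by (\ref{eq:loc}), $\rho$ factors through $\mathfrak E$. This Lie algebroid is the generic fibre, over $X^r$, of the product of $r$ copies of the jet algebroid of $X$. The first copy gives a subalgebroid $\fe\subset\mathfrak E$ over $K\subset K_r$. Thus $\fe$ acts on $\V$.

\ms\noi\emph{Step 3: The algebra $B$.} Since $\mathfrak E$ has finite rank, the Poincar\'e--Birkhoff--Witt theorem \cite{Ri} shows that its enveloping algebra $\mathcal U$ is Noetherian, of finite Gelfand--Kirillov dimension over $\bc$. The identity
\[
[\omega,\tau(f)a]=\rho(f)[\omega,a]-[\Lie_f\omega,a]
\]
shows that finitely many elements $[\omega,1]$ generate $\V$ over $\mathcal U$. By (\ref{eq:faith}), $B$ acts faithfully by endomorphisms of this Noetherian module. So $B$ is, up to reversing products, a subquotient of a matrix algebra over $\mathcal U$, and has finite Gelfand--Kirillov dimension.

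A left annihilator $\fl\subset B$ is recovered from the $\mathcal U$-submodule $\V\fl$ as $\{a\mid\V a\subset\V\fl\}$. This gives the chain condition. Hence Proposition~\ref{prop:schur} applies to $B$, and we put $W=\V\otimes_B\Lambda$. If $W$ were zero, one regular element of $B$ would kill all the $[\omega,1]$, contrary to (\ref{eq:faith}).

\ms\noi\emph{Step 4: $W$ is admissible.} Let $\Omega'\subset\Omega_r$ be the image of $(J^N\Omega)^{\otimes r}$, so that $\Phi(\Omega')\subset B$. Let $\V_0$ be the image of $\Omega'\otimes B$ in $\V$. It consists of $\fb$-finite vectors and spans $\V$ over $K_r$.

Let $\mathfrak n\subset K_r\otimes R$ be the ideal generated by a copy of $\fM^{N+r}$ in each of the $r$ factors of $R$. It has finite codimension over $K_r$. For any $\omega$, the $K_r$-linear extension of $\omega'\mapsto[\omega,\Phi(\omega')]$ vanishes on $\mathfrak n(K_r\otimes\Omega')$. To see this, commute the factor which vanishes to high order to the left end of the product. Each commutator costs one order of vanishing, so (\ref{eq:loc}) applies.

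Choose $h_1,\dots,h_s\in R$ spanning $(K_r\otimes R)/\mathfrak n$. For $\phi=\sum\omega_i\otimes a_i\in\Omega'\otimes B$ and $h\in R$, put $\phi(h)=\sum\Phi(h\omega_i)a_i$. If $h\equiv\sum c_jh_j$ modulo $\mathfrak n$, then
\[
[\omega,\phi(h)]=\sum c_j[\omega,\phi(h_j)].
\]
So if every $\phi(h_j)$ is zero, (\ref{eq:faith}) gives $\phi(h)=0$ for all $h$, and $\phi$ maps to zero in $\V_0$. Consequently $\V_0$ is a subquotient of the right $B$-module $B^s$, and $\V_0\otimes_B\Lambda$ has finite length. Nonzero elements of $R$ act on it injectively, hence bijectively. It is therefore all of $W$.
\endproof


\section{Open Orbits and Induced Representations}

In this section only, $G$, $H$ and $\chi$ are arbitrary. We consider two kinds of triples $(G,H,\lambda)$, where $\lambda\in\fh^*$ is $H$-invariant.

In a \emph{complex triple}, $G$ is a connected complex linear algebraic group and $H$ is an algebraic subgroup. We denote by $\F$ the skew field of rational differential operators on $\lambda$-twisted half-densities over $G/H$.

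In a \emph{real triple}, $G$ is a Lie group with a discrete central subgroup $\Gamma\subset H$. The groups $G/\Gamma$ and $H/\Gamma$ are open in the real points of a linear algebraic group and of an algebraic subgroup. In addition $i\lambda$ is the differential of a given unitary character $\chi$ of $H$.

Call a triple \emph{open} if $H$ has an open orbit in
\[
\Xi=\{\eta\in\fg^*\mid\eta|\fh=\lambda\}.
\]

\begin{thm}\label{thm:open}
{\rm(i)} A complex triple with $\F^\fg=\bc$ is open.

{\rm(ii)} For an open real triple, $\Ind_H^G\chi$ has finite length.
\end{thm}

\noi\emph{Proof.} We prove both parts by induction on $\dim G$. In (i) we may replace $H$ by its identity component. Indeed, a finite group acts on the new skew field of invariants with fixed ring $\bc$, so that skew field is finite-dimensional and equals $\bc$. In (ii) we may restrict to the subgroup $G^0\Gamma$, which has finite index. This gives a finite sum of representations of the same kind.

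\ms\noi\emph{Step 1: Commutative normal subgroups.} Let $U\ne\{1\}$ be a commutative unipotent normal subgroup, and put
\begin{equation}\label{eq:Y}
Y=\{\nu\in\fu^*\mid\nu=\lambda\mbox{ on }\fu\cap\fh\}.
\end{equation}
The fibres of $G/H\to G/HU$ are copies of the vector group $U/(U\cap H)$. Fourier transformation along them replaces $G/H$ by $G\times_{HU}Y$. At $\nu\in Y$ the algebra $\fu$ now acts by the character $\nu$, while $H$ acts by the coadjoint action twisted by $\lambda$. This is an equivariant isomorphism of skew fields in (i), and a unitary equivalence in (ii).

In both cases $H$ has an open orbit in $Y$. In (i) this follows from Rosenlicht's theorem, and in (ii) from the surjectivity of $\Xi\to Y$. The open orbits are finite in number and have null complement. For $\nu$ in one of them, let $H'=H_\nu U$, and let $\lambda'$ be equal to $\lambda$ on $\fh_\nu$ and to $\nu$ on $\fu$. Consider the triple $(G_\nu,H',\lambda')$, taking identity components in the complex case.

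In (i), an invariant operator for this triple extends, along the fibres of $G/H'\to G/G_\nu$, to an element of $\F^\fg$. So the hypothesis is inherited. In (ii), our representation is the finite sum of the representations $\Ind_{G_\nu}^G\Ind_{H'}^{G_\nu}\chi'$, where $\chi'$ extends $\chi|H_\nu$ by $e^{i\nu}$. By the imprimitivity theorem \cite{Ma}, the outer induction does not change the commutant.

The new triple is open if and only if the old one is. Indeed, the old one is open exactly when $H_\nu$ has an open orbit in the fibre $\Xi_\nu$ of $\Xi\to Y$. Restriction to $\fg_\nu$ maps $\Xi_\nu$ onto the new space $\Xi'$, with fibres parallel to $(\fg_\nu+\fh)^\perp$. The group $U\cap H$ acts on $\Xi_\nu$ by the translations $\nu([\,\cdot\,,a])$, $a\in\fu\cap\fh$. Since $\fh\cdot\nu=(\fu\cap\fh)^\perp$, their common kernel is
\[
\{x\in\fg\mid x\cdot\nu\in(\fu\cap\fh)^\perp\}=\fg_\nu+\fh.
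\]
So the fibres are $(U\cap H)$-orbits. As $U$ acts trivially on $\Xi'$, the claim follows.

We may also divide $G_\nu$ and $H'$ by $\exp(\ker\nu)$. The dimension has now dropped, unless $U$ is one-dimensional and central, $U\subset H$, and $\lambda|\fu\neq0$.

\ms\noi\emph{Step 2: Removing a Heisenberg group.} We may assume that every $U$ as above is of this last type. The unipotent radical, which we now call $U$, is then trivial or a Heisenberg group, possibly one-dimensional \cite[4.6.2]{Di}. Put $L=G/U$ and $S=HU/U$.

The forms on $\fu$ which agree with $\lambda$ on the centre make up an affine symplectic space $E$. A Levi decomposition provides an equivariant moment map $\kappa\colon E\to\fg^*$ of degree at most two, with $\kappa(\nu)|\fu=\nu$. The subspace $Y\subset E$ given by (\ref{eq:Y}) is coisotropic, and $E'=Y/(U\cap H)$ is again an affine symplectic space. Give $E'$ the opposite form. Then $S$ acts on it with the moment map $\mu=\lambda-\kappa|\fh$. The map $\eta\mapsto\big(\eta|\fu,\ \eta-\kappa(\eta|\fu)\big)$ identifies $\Xi/(U\cap H)$ with
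\[
Z=\{(e,\zeta)\in E'\times\fl^*\mid\zeta|\fs=\mu(e)\}.
\]
So the triple is open exactly when $S$ has an open orbit in $Z$.

The differential operators on $U/(U\cap H)$ form the tensor product of the Weyl algebras of $E$ and $E'$. The first is generated by $\fu$, and the second is its centralizer. The algebra $\fh$ acts by the sum of the Weyl quantizations $\varpi$ of $\kappa$ and $\varpi'$ of $\mu$. In the real case these integrate, on double covers, to Weil representations. Since $\varpi$ is defined on all of $G$,
\[
\Ind_H^G\chi\cong\varpi\otimes\Ind_S^L\varpi'.
\]
As $U$ acts irreducibly in $\varpi$, it suffices to treat $\Ind_S^L\varpi'$. In the complex case the same factorization shows that $\F$ contains the differential operators on $L/S$ with coefficients in the Weyl algebra of $E'$. Those which are $L$-invariant lie in $\F^\fg$.

\ms\noi\emph{Step 3: The reductive case.} Identify $\fl^*$ with $\fl$ by a trace form. In (i) the Casimir operators of $\fl$ are scalars. In (ii) the invariant polynomials of $\zeta$ are constant on $Z$. Taking principal symbols or leading terms, we find in both cases that the homogeneous invariants of positive degree vanish on $\fv=\fs^\perp$. Thus $\fv$ is isotropic, hence an ideal of $\fs$, and it consists of nilpotent elements. A subalgebra of a reductive algebra whose orthogonal has these properties is parabolic, with that orthogonal as nilradical \cite[VIII, \S10.1]{Bou}. Write $\fs=\fl_0\oplus\fv$ with $\fl_0$ a Levi factor.

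Let $v_\alpha$ be a basis of $\fv$, and $\bar v_\alpha$ the dual basis of the opposite nilradical. In (i) the quadratic Casimir operator has first-order symbol $\pm2\sum\bar v_\alpha\otimes\varpi'(v_\alpha)$. In (ii), translating $\zeta$ by $v\in\fv$ changes the quadratic invariant by $2\mu(e)(v)$. Either way, $\mu$ vanishes on $\fv$, so $\fv$ acts trivially on $E'$. The Levi factor fixes a point of $E'$, which we take as origin.

There are no nonconstant $\fl_0$-invariant polynomials on $E'$. In (ii) this is because $S$ has an open orbit. In (i) it is because the Weyl quantization of such a polynomial would give a nonscalar element of $\F^\fg$. In particular the centre of $\fl_0$ acts trivially on $E'$, as its Hamiltonians are invariant.

We now finish (i). Rational invariants of a semisimple group on a vector space are quotients of polynomial invariants. So the Levi factor has an open orbit in $E'$, and $\mu$ maps it by a covering onto an adjoint orbit $O\subset\fl_0$. Over this open orbit, $Z$ is an equivariant covering of $O+\fv$. A parabolic subgroup always has a dense orbit in such a set $O+\fv$; see \cite[Thm.~1.3]{LS}, and \cite[\S2]{Bo} when $O$ is not nilpotent. Hence the triple is open.

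To finish (ii), note that $E'_\bc$ has no invariant quadratic form. So it is a sum of pairwise inequivalent irreducible symplectic $\fl_0$-modules. Let $\sigma$ be the highest weight of one of them, and let $e_\pm$ be vectors of weights $\pm\sigma$ in it. If $2\sigma$ were not a root, the quadratic moment map would send $e_++e_-$ to a nonzero semisimple element. This would give a nonconstant invariant. Therefore $2\sigma$ is a root, which happens only for the defining module of a symplectic simple factor.

It follows that $\fl_0$ acts on $E'$ through a product of algebras $\fsp(2m,\br)$ and $\fsp(2m,\bc)$, each in its defining module. The Weil representation of each of these has two irreducible components. So $\varpi'$ has finite length, and it is trivial on $\exp\fv$. Unitary parabolic induction preserves finite length, by Harish-Chandra's theory of admissible representations \cite{Wa}. This proves (ii).
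\endproof


\section{Proof of Theorem~\ref{thm:main} and Related Results}

We return to the notation of \S2. The following statement implies part (i) of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:boundary}
Suppose $H$ has no open orbit in $T$. Then every quantization of $(P(\fb),\fb)$ of finite length vanishes on $\{J^N,P\}$ for some $N$.
\end{prop}

\noi\emph{Proof.} By Proposition~\ref{prop:local} it suffices to show that $\fa_1\neq0$. Suppose that $\fa_1=0$, and let $W$ be the jet module of Theorem~\ref{thm:jet}. We shall modify $W$ until it involves only first-order jets.

Write $T_K$ and $T_K^*$ for the generic tangent and cotangent spaces of $X$. For $k\ge2$, the image of $\fm^k$ in $\fe$ is an ideal which acts $K$-linearly. We have $\fm^k/\fm^{k+1}=S^kT_K^*$ and $\fm^2/\fm^3=\fsp(T_K)$. If $V$ is the generic fibre of a homogeneous vector bundle on $X$, then $V\otimes_KW$ is admissible, of length $\dim V\cdot\ell(W)$. Indeed $X$ is quasi-affine, so $V$ is spanned by global sections, and these are $\fb$-finite.

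Suppose that $\fm^{k+1}$ acts as zero on $W$, where $k\geq2$. For $t\in T_K^*$ put $\Sigma(t)=\rho(t^k)$. Polarization gives a $K$-linear map
\[
\psi\colon\bigoplus_{j\ge0}S^{jk}T_K^*\longrightarrow\End_{K,\Lambda}(W),\qquad\psi(t^{jk})=\Sigma(t)^j.
\]
It is equivariant for $\fb$ and for $\fsp(T_K)$. We claim that it is not injective.

By Rosenlicht's theorem, $H$ has a nonconstant rational invariant on $T$. Its numerator and denominator, taken coprime, are semi-invariants of the same weight. Among their homogeneous components there are two which are linearly independent, say $\phi_1$ and $\phi_2$. For each $m$ the polynomials
\[
\phi_1^{ka}\phi_2^{k(m-a)},\qquad a=0,\dots,m,
\]
are linearly independent semi-invariants of one weight. They define $m+1$ independent equivariant maps from the generic fibre $V$ of a homogeneous line bundle into the domain of $\psi$. Composing with $\psi$, we get $m+1$ elements of $\Hom_{\Lambda,\fb}(V\otimes_KW,W)$. By Proposition~\ref{prop:schur}(iii), this space has dimension at most $\ell(W)^2$, whatever $m$ may be. Taking $m=\ell(W)^2$ proves the claim.

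The $S^{jk}T_K^*$ are inequivalent irreducible $\fsp(T_K)$-modules, so $\ker\psi$ contains one of them. Thus there is a $j$ with $\Sigma(t)^j=0$ for all $t$. The operators $\Sigma(t)$ span the finite-dimensional $K$-space $\rho(\fm^k)$.

If $k\ge3$, these operators commute, because $\{\fm^k,\fm^k\}\subset\fm^{k+1}$. Their common kernel is then a nonzero jet module on which $\fm^k$ acts as zero. Repeating this, we reach $k=2$. In that case, by the Poincar\'e--Birkhoff--Witt theorem, the nilpotent operators $\Sigma(t)$ generate a finite-dimensional $K$-algebra. So $W$ is a sum of finite-dimensional $\fsp(T_K)$-modules. The algebroid $\fe$ acts on $T_K$ by Lie derivatives, and every finite-dimensional irreducible $\fsp(T_K)$-module occurs in a tensor power of $T_K$. Hence, for some $p$,
\[
\big(T_K^{\otimes p}\otimes_KW\big)^{\fsp(T_K)}
\]
(tensor powers over $K$) is a nonzero jet module on which $\fm^2$ acts as zero. We call it $W$ again.

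The operator $\rho(1)$ commutes with all the structure, and lies in the finite-dimensional algebra $\End_{\Lambda,\fb}(W)$. Passing to an eigenspace, we may assume that it is a scalar $c$. Now $\fe/\fm^2$ is an extension of $T_K$ by $K$. Its enveloping algebra, with the constant Hamiltonian $1$ set equal to $c$, is a ring $\mathcal D$ of twisted differential operators over $K$. The $1$-jet at $\xi$ of an element $b\in\fh$ is the constant $\xi(b)$. So the twist is $\lambda=c\,\xi|\fh$. Half-densities make no difference, since $X$ has an invariant volume form.

The ring $\mathcal D$ is a simple Noetherian domain, and it acts on $W$. The $\mathcal D$-torsion submodule of $W$ is finitely generated over $\Lambda$. It is therefore killed by one nonzero element of $\mathcal D$, and by simplicity it is zero. So nonzero elements of $\mathcal D$ act injectively on $W$, and hence bijectively. Thus the skew field of fractions $\F$ of $\mathcal D$ acts on $W$, and $\F^\fb$ embeds in $\End_{\Lambda,\fb}(W)$. It follows that $\F^\fb=\bc$.

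By Theorem~\ref{thm:open}(i), $H$ has an open orbit in $\Xi=c\,\xi+\fh^\perp$. But $H$ fixes $c\,\xi$, and $\fh^\perp=T$. This contradicts the hypothesis.
\endproof

\ms

\noi\emph{Proof of Theorem~\ref{thm:main}.} It remains to prove (ii). A Kostant--Souriau prequantization acts on the sections of a Hermitian line bundle over $M$. On compactly supported smooth sections it is injective and satisfies (Q1)--(Q3). Its restriction to $\fb$ integrates to the representation $\pi$ of the simply connected group which is induced from a unitary character of the stabilizer of $\xi$. The differential of this character is $\pm\frac i\hbar\xi$ \cite{Ko}. The corresponding real triple has $\Xi=\pm\hbar^{-1}\xi+T_\xi M$, so it is open. Theorem~\ref{thm:open}(ii) now gives (Q4$'$).

Let $D$ be the completion of the space of compactly supported smooth sections for the seminorms $\|av\|$, $a\in A$. This is an invariant domain in $\h$ on which (Q1)--(Q3) still hold. For a compactly supported section $v$, the norm
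\[
\|a\pi(g)v\|=\|(g^{-1}\cdot a)v\|
\]
grows at most exponentially with the distance from $g$ to the identity, because $a$ lies in a finite-dimensional representation. The heat kernel $p_t$ of the group is integrable against every such exponential. Moreover, $\pi(p_t)v$ is an analytic vector which tends to $v$ as $t\to0$ \cite[\S8]{Ne}. Hence $\pi(p_t)v\in D$, and (Q5) holds.
\endproof

\ms

\noi\emph{Proof of Corollary~\ref{cor:full}.} If $X$ is closed then $J=P$. Proposition~\ref{prop:boundary} shows that $\q$ kills $\{\fb,\fb\}\ne0$, which violates (Q6).

Next let $\q$ be defined on $C^\infty(M)$. By the same proposition and (Q2), its kernel contains a nonconstant polynomial. So it contains a finite-dimensional $\fb$-stable space $F$ of nonconstant polynomials, together with $0$. By transitivity, the functions $\{b,f\}$ with $b\in\fb$ and $f\in F$ have no common zero.

Let $\mathcal K$ be the module of those K\"ahler differentials $\alpha$ of $C^\infty(M)$ for which $\q(\partial(h\alpha))=0$ for all $h$. It contains $dF$ and is stable under all Lie derivatives $\Lie_g$. We have
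\[
(\Lie_{bg}-b\Lie_g-g\Lie_b)\,df=\{b,f\}\,dg+\{g,f\}\,db.
\]
Taking first $g=b$ and then $g$ arbitrary, we get $\{b,f\}^2dg\in\mathcal K$. A finite sum of the functions $\{b,f\}^2$ is invertible, so every $dg$ lies in $\mathcal K$. Thus $\q$ kills all brackets, which again violates (Q6).
\endproof


\section{Prehomogeneous Basic Algebras}

The simplest case of prehomogeneous isotropy is the algebra of polynomials of degree at most two on $\br^{2n}$. It is not basic, as it contains the Heisenberg algebra. We now show that the criterion can also be met by a minimal algebra.

Let $M=T^*(\bc^3\setminus\{0\})$, regarded as a real manifold. Let $V_j$ be the space of real parts of homogeneous holomorphic polynomials of degree $j$ on the base. Put
\[
\fb={\rm sl}(3,\bc)\ltimes(V_2\oplus V_3),
\]
with ${\rm sl}(3,\bc)$ realized by its momentum functions. This algebra is algebraic and its flows are complete. It is transitive and separating, because $V_2\oplus V_3$ embeds the base.

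To check minimality, note that a proper subalgebra of ${\rm sl}(3,\bc)$ preserves a proper real subspace or a nonzero real quadratic form. So a transitive subalgebra of $\fb$ projects onto ${\rm sl}(3,\bc)$. By the Levi--Malcev theorem it is conjugate to ${\rm sl}(3,\bc)\ltimes V'$, where $V'$ is a sum of some of the $V_j$. If $V_3$ is missing, the subalgebra is fixed by the cotangent lift of $-1$. If $V_2$ is missing, it is fixed by the lift of a primitive cube root of unity. In neither case does it separate points. Hence $\fb$ is basic.

At the point $(e_1,0)$ consider the tangent vector $(e_2,0)$. The stabilizer of $e_1$ in ${\rm sl}(3,\bc)$ moves it in all base directions. The real and imaginary parts of $z_2^2$, $z_2z_3$ and $z_1z_2(z_1-1)$ are critical at $e_1$, and their Hessians move it in all fibre directions. So the isotropy is prehomogeneous. As the symplectic form is exact, Theorem~\ref{thm:main}(ii) gives an injective quantization of $(P(\fb),\fb)$ of finite length.

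\ms

\noi\emph{Remarks.} 1. In this example the length is one, so (Q4) itself holds. After Fourier transformation in the fibres, the Hilbert space is $L^2$ of the tangent bundle of the base, and $f\in V_2\oplus V_3$ acts by multiplication by $f(z)+df_z(v)$. These functions determine the symmetric tensors $z(z+2v)$ and $z^2(z+3v)$. When $z$ and $v$ are independent, the tensors determine $(z,v)$. A commuting operator is therefore a multiplication operator. It is constant, since ${\rm SL}(3,\bc)$ is transitive on independent pairs. In general one cannot expect length one in Theorem~\ref{thm:main}(ii): for the quadratic polynomials on $\br^2$, Van Hove \cite{VH} found two components.

\vskip 6pt

2. The criterion is a rank computation, and it usually fails. It fails when $\dim\fb<4n$, and whenever $M$ carries a nonzero invariant symmetric covariant tensor of positive degree. Examples are a covector fixed by a unipotent isotropy group, the Killing form on a semisimple orbit, and the tensor $dp^\mu dp_\mu$ on a Euclidean or Poincar\'e orbit with nonzero momentum. Orbits of the first two kinds arise for nilpotent and semisimple $\fb$, and are then closed. So Corollary~\ref{cor:full} contains the no-go theorem of \cite{GG}, and that of \cite{GGG} for finite-dimensional basic algebras.

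\vskip 6pt

3. Proposition~\ref{prop:boundary} accounts for the kernels of the quantizations in \cite{GG,Go2}. When the criterion fails, a polynomial quantization can detect the bracket only through jets along the boundary $\overline X\setminus X$.

\vskip 6pt

4. The criterion also decides the problem for $C^\infty(M)$, provided (Q5) is replaced by its integrated form. This form asks that $\q|\fb$ be the derivative of a unitary representation which preserves $D$, and under which $\q|P(\fb)$ is covariant. The construction of the domain in the proof of Theorem~\ref{thm:main}(ii) then restores (Q5) for $P(\fb)$, so Corollary~\ref{cor:full} remains true. Conversely, prequantization on compactly supported sections is defined on all of $C^\infty(M)$ and satisfies the integrated form. Thus a prequantizable $M$ has a full quantization of finite length in this sense if and only if its isotropy is prehomogeneous.

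\ms

Three questions are not settled here. We have not classified the quantizations concentrated at the boundary. We do not know whether an orbit which has prehomogeneous isotropy, but is not prequantizable, can be quantized by other means. Finally, we have not treated non-algebraic $\fb$, where an ergodic action on $TM$ might take the place of an open orbit.


\end{document}
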